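\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\ar}{\leftarrow}
\newcommand{\rar}{\rightarrow}
\newcommand{\ii}[1]{\mathit{#1}}
\newcommand{\no}{\mathit{not}\ }
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\FT}{\mathit{FT}}
\newcommand{\val}{\mathit{val}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bL}{\mathbf{L}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlem}{Main Lemma}

\title{When Two Dialects of Answer Set Programming Agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The language of the solver {\sc clingo} and the ASP-Core language assign
stable models to programs with aggregates in two different ways.  Harrison
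and Lifschitz proved that the two agree on every program whose recursive
aggregates are free of negation.  In this paper we determine how much
negation can be allowed.  We give two conditions on a labeled dependency
graph, one for each inclusion between the two classes of stable models.  The
conditions can be checked in linear time, and they admit recursion both
through negated aggregates and through negation inside aggregates.  Each is
the weakest possible among criteria that disregard terms and facts: if a
program violates it, then the corresponding inclusion fails for some program
made of facts and of rules of the same shapes.
\end{abstract}

\section{Introduction}

Two definitions of a stable model are in common use for answer set programs
with aggregates.  The ASP-Core standard \citep{cal20} follows
\citet{fab04,fab11}.  The solver {\sc clingo} follows \citet{fer05}, in a
way made precise by \citet{geb15}.  Like \citet{har19}, we call the
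resulting models ``FLP-stable'' and ``FT-stable.''  Neither class is always
contained in the other, so that a programmer who moves a program from one
dialect to the other needs a way to see that its meaning is preserved.

ASP-Core avoids the problem by banning recursion through aggregates.
\citet{har19} proved that the ban is sufficient, and that it need only be
applied to aggregates involving negation: the dialects agree if no recursive
aggregate is negated or has a negated condition.  This criterion still
rejects harmless programs.  Consider the following variation on their
and-gate example, in which an input wire can be cut by a fuse:
\begin{equation}\label{gate}
\begin{array}{l}
\ii{val}(W,0)\ar \ii{gate}(G,\ii{and})\land\ii{output}(W,G)\\
\qquad\qquad\quad{}\land
\ii{count}\{V:\ii{val}(V,0),\,\ii{input}(V,G),\,\no\ii{cut}(V)\}>0,\\[2pt]
\ii{cut}(V)\ar\ii{fuse}(V,W)\land\ii{val}(W,1).
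\end{array}
\end{equation}
The aggregate is recursive through its positive condition $\ii{val}(V,0)$
and also through its negative condition.  We will see that the dialects
nevertheless agree on~\eqref{gate}, whatever facts are added to it.

Our main theorem improves the theorem of Harrison and Lifschitz in three
ways.  First, it has a strictly weaker hypothesis, and it covers aggregates
with several elements, which their language excludes.  Second, it treats the
two inclusions separately.  All FT-stable models are FLP-stable unless a
dependency of a certain kind lies on a cycle.  All FLP-stable models are
FT-stable unless the head of a rule, a positive condition and a negative
condition of one of its aggregates all depend positively on each other.
Third, the theorem has a converse.  If a program violates one of these
conditions, then the corresponding inclusion fails for some program that
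consists of facts and of rules differing from the given ones only in their
terms.  Any further improvement must therefore use information, such as
terms or facts, that is not visible in the shapes of the rules.

Sections~\ref{sec:syntax}--\ref{sec:sem} review programs, infinitary
formulas, and the two semantics.  The main theorem is stated in
Section~\ref{sec:thm}.  Its proof, in Section~\ref{sec:proof}, uses a lemma
on infinitary rules with arbitrary bodies, which is stated in
Section~\ref{sec:lemma} and proved in the appendix.

\section{Syntax of Programs}\label{sec:syntax}

Our language is that of \citet{har19}, except that an aggregate may have
several elements.

\emph{Terms} are built from numerals, symbolic constants, variables and the
symbols $\ii{inf}$ and $\ii{sup}$, using symbolic constants as function
symbols and the operations $+$, $-$, $\times$, $/$.  We identify numerals
with integers.  A term without variables is \emph{ground}, and a ground term
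without arithmetic operations is \emph{precomputed}.  Precomputed terms are
totally ordered, with $\ii{inf}$ first, $\ii{sup}$ last, and integers in
their usual order.  The symbol $\prec$ ranges over the comparison symbols
$=,\neq,<,>,\leq,\geq$.

Each \emph{aggregate name} $\alpha$ denotes a function $\widehat\alpha$ on
sets $T$ of non-empty tuples of precomputed terms:
\begin{itemize}
\item $\widehat{\ii{count}}(T)$ is the size of $T$, or $\ii{sup}$ if $T$ is
infinite.
\item $\widehat{\ii{sum}}(T)$ is the total weight of the tuples in $T$, or
$\ii{sup}$ if infinitely many of them have non-zero weight.  The weight of a
tuple is its first member if that is an integer, and $0$ otherwise.
\item For finite non-empty $T$, $\widehat{\ii{max}}(T)$ and
$\widehat{\ii{min}}(T)$ are the greatest and the least of the first members
of its tuples.  For empty $T$ they are $\ii{inf}$ and $\ii{sup}$
respectively, and for infinite $T$ they are $\ii{sup}$ and $\ii{inf}$.
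\end{itemize}

An \emph{atom} has the form $p(\bt)$, with $p$ a symbolic constant and $\bt$
a tuple of $n\geq0$ terms; its \emph{predicate symbol} is $p/n$.
\emph{Symbolic literals} have the forms $p(\bt)$ (positive) and
$\no p(\bt)$ (negative).  \emph{Arithmetic literals} have the form
$t_1\prec t_2$.  An \emph{aggregate atom} is an expression
\begin{equation}\label{agg}
\alpha\{\bt_1:\bL_1;\ \dots;\ \bt_m:\bL_m\}\prec s\qquad(m\geq1).
\end{equation}
In each \emph{element} $\bt_i:\bL_i$, the tuple of terms $\bt_i$ is
non-empty, and $\bL_i$ is a tuple of symbolic and arithmetic literals, the
\emph{conditions}.  The term $s$ is the \emph{guard}.  If $E$ is an
aggregate atom then $E$ and $\no E$ are \emph{aggregate literals}.  By a
\emph{literal} we mean a literal of any of the three kinds.

A \emph{program} is a finite set of \emph{rules}
\begin{equation}\label{rule}
H_1\lor\dots\lor H_k\ar B_1\land\dots\land B_n\qquad(k,n\geq0),
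\end{equation}
with atoms $H_i$ in the \emph{head} and literals $B_j$ in the \emph{body}.
Rule~\eqref{rule} is a \emph{fact} if $k=1$ and $n=0$, and it is the
\emph{empty rule} if $k=n=0$.  The \emph{global} variables of an atom, or of
a symbolic or arithmetic literal, are all its variables.  Those of an
aggregate literal are the variables of its guard.  Those of a rule are the
global variables of the $H_i$ and the $B_j$.  An expression without global
variables is \emph{closed}.

\section{Stable Models of Infinitary Formulas}

\subsection{Formulas}

Fix a set $\sigma$ of propositional atoms.  Following \citet{tru12}, we form
\emph{(infinitary) formulas} in stages $0,1,2,\dots$, starting with the
atoms.  Each stage adds $\mg^\land$ and $\mg^\lor$ for every set $\mg$ of
formulas already formed, and $F\rar G$ for any two such formulas.  We write
$\top$ for $\emptyset^\land$, $\bot$ for $\emptyset^\lor$, and $\neg F$ for
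$F\rar\bot$, and we use the usual notation for conjunctions and
disjunctions.  An \emph{interpretation} is a subset of $\sigma$.
Satisfaction and models are understood classically.

An \emph{infinitary rule} is a formula $\mg^\land\rar H^\lor$ in which $H$
is a set of atoms.  The members of $\mg$ are its \emph{premises}.  The rule
is \emph{active} in an interpretation $I$ if $I$ satisfies all its premises.
In what follows, $\mh$ is a set of infinitary rules.

\subsection{FLP-Stable Models}

The \emph{FLP-reduct} of $\mh$ with respect to $I$ consists of the rules of
$\mh$ that are active in $I$.  If $I$ is an inclusion-minimal model of this
reduct then $I$ is an \emph{FLP-stable model} of $\mh$.  A rule violated by
$I$ is active in $I$, so FLP-stable models of $\mh$ satisfy $\mh$.

\subsection{FT-Stable Models}

The formula $\FT(F,I)$ is defined by recursion.  For an atom $p$, it is $p$
if $p\in I$ and $\bot$ otherwise.  On conjunctions and disjunctions the
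operation acts memberwise.  The formula $\FT(F\rar G,I)$ is
$\FT(F,I)\rar\FT(G,I)$ if $I\models F\rar G$, and $\bot$ otherwise.  The
\emph{FT-reduct} of $\mh$ with respect to $I$ is $\{\FT(F,I):F\in\mh\}$.  If
$I$ is an inclusion-minimal model of this reduct then $I$ is an
\emph{FT-stable model} of $\mh$.

Induction on $F$ shows that
\begin{equation}\label{basic}
I\models\FT(F,I)\text{ if }I\models F,\qquad
\FT(F,I)\text{ has no models if }I\not\models F.
\end{equation}
In particular, FT-stable models of $\mh$ satisfy $\mh$.

\subsection{Comparison}

Both definitions ask what happens to the premises of active rules when atoms
are removed from~$I$.  Let $I\models F$ and $K\subseteq I$.  Relative to
$I$, we say that
\begin{itemize}
\item $K$ \emph{FLP-defeats} $F$ if $I\setminus K\not\models F$;
\item $K$ \emph{FT-defeats} $F$ if $I\setminus K\not\models\FT(F,I)$.
\end{itemize}
By~\eqref{basic}, the empty set defeats nothing in either sense, and a
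formula of the form $\neg F$ is never FT-defeated.

Let $S$ be FLP or FT, and let $I$ be a model of $\mh$.  A set $K\subseteq I$
is \emph{$S$-unfounded} if every active rule $\mg^\land\rar H^\lor$ of $\mh$
with $H\cap I\subseteq K$ has a premise that is $S$-defeated by~$K$.  The
following is a version of the familiar description of stable models by
unfounded sets \citep{leo97,fab05}.

\begin{proposition}\label{unf}
A model $I$ of $\mh$ is $S$-stable iff no non-empty subset of $I$ is
$S$-unfounded.
\end{proposition}

\begin{proof}
It suffices to check that $I\setminus K$ satisfies the $S$-reduct iff $K$ is
$S$-unfounded.  A rule that is not active is absent from the FLP-reduct, and
by~\eqref{basic} it contributes to the FT-reduct an implication whose
antecedent has no models.  An active rule $\mg^\land\rar H^\lor$ contributes
an implication to the $S$-reduct.  The set $I\setminus K$ falsifies the
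consequent of that implication iff $H\cap I\subseteq K$, and it falsifies the
antecedent iff $K$ $S$-defeats a premise.
\end{proof}

Two standard examples show how the semantics can differ.  Let $I=K=\{p\}$.
Then $K$ FT-defeats $p\lor\neg p$ but does not FLP-defeat it, so $I$ is an
FLP-stable model of $p\lor\neg p\rar p$ that is not FT-stable.  Also, $K$
FLP-defeats $\neg\neg p$ but does not FT-defeat it, so $I$ is an FT-stable
model of $\neg\neg p\rar p$ that is not FLP-stable.

\section{Semantics of Programs}\label{sec:sem}

The translation $\tau$ of \citet{geb15} turns a program $\Pi$ into a set
$\tau\Pi$ of infinitary rules over the set $\sigma_0$ of atoms with
precomputed arguments.  The \emph{FLP-stable} and \emph{FT-stable models of
$\Pi$} are those of $\tau\Pi$.\footnote{\citet{har19} define FLP-stable
models by a second translation $\tau_1$, and show that using $\tau$ instead
makes no difference.}

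\subsection{Terms, Arithmetic Literals and Symbolic Literals}

The \emph{value} $\val(t)$ of a ground term $t$ is the precomputed term
obtained by carrying out its arithmetic operations, with quotients rounded
down.  The term is \emph{well-formed} if this can be done without dividing by
zero or applying an operation to a non-integer.  Both notions extend to
tuples.  A closed symbolic or arithmetic literal is well-formed if its terms
are, and a closed aggregate literal is well-formed if its guard is.  A
well-formed literal $t_1\prec t_2$ is \emph{true} if
$\val(t_1)\prec\val(t_2)$.  For well-formed symbolic literals,
$\tau p(\bt)$ is $p(\val(\bt))$ and $\tau(\no p(\bt))$ is
$\neg p(\val(\bt))$.

A tuple of closed literals is \emph{admissible} if its members are
well-formed and its arithmetic members are true.  For such a tuple $\bL$,
the formula $\tau\bL$ is the conjunction of the translations of the
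non-arithmetic members.

\subsection{Aggregate Literals}

Let $E$ be a closed well-formed aggregate atom~\eqref{agg}.  Let $A$ be the
set of pairs $a=(i,\theta)$, where $\theta$ substitutes precomputed terms for
the variables of $\bt_i:\bL_i$ so that $\bt_i\theta$ is well-formed and
$\bL_i\theta$ is admissible.  Write $\bt_a$ for $\val(\bt_i\theta)$ and $G_a$
for $\tau(\bL_i\theta)$.  A set $\Delta\subseteq A$ \emph{justifies} $E$ if
$\widehat\alpha(\{\bt_a:a\in\Delta\})\prec\val(s)$.  The formula $\tau E$ is
the conjunction of
\begin{equation}\label{imp}
\bigwedge_{a\in\Delta}G_a\ \rar\bigvee_{a\in A\setminus\Delta}G_a
\end{equation}
over all $\Delta\subseteq A$ that do not justify $E$, and $\tau(\no E)$ is
$\neg\tau E$.

For interpretations $X$ and $Y$, let $\Delta(X,Y)$ be the set of all $a\in A$
such that the unnegated atoms of $G_a$ are in $X$ and its negated atoms are
outside $Y$.  We say that $E$ \emph{holds at} $(X,Y)$ if $\Delta(X,Y)$
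justifies $E$, and that it \emph{fails} there otherwise.  The next fact is,
in essence, due to \citet{fer05,fer11}.

\begin{proposition}\label{eval}
An interpretation $X$ satisfies $\tau E$ iff $E$ holds at $(X,X)$.  If
$I\models\tau E$ and $J\subseteq I$, then $J\models\FT(\tau E,I)$ iff $E$
holds at $(J,I)$.
\end{proposition}

\begin{proof}
We have $X\models G_a$ iff $a\in\Delta(X,X)$.  Hence $X$
falsifies~\eqref{imp} iff $\Delta=\Delta(X,X)$, which gives the first
assertion.  If $I\models\tau E$ then $\FT(\tau E,I)$ is obtained from
$\tau E$ by replacing each $G_a$ with $\FT(G_a,I)$.  Since
$J\models\FT(G_a,I)$ iff $a\in\Delta(J,I)$, the second assertion follows in
the same way.
\end{proof}

Thus, for $J=I\setminus K$, the set $K$ FLP-defeats $\tau E$ iff $E$ fails at
$(J,J)$, and it FT-defeats $\tau E$ iff $E$ fails at $(J,I)$.

\subsection{Rules and Programs}

An \emph{instance} of a rule is obtained by substituting precomputed terms
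for its global variables.  The set $\tau\Pi$ consists of the formulas
\[
\tau(B_1,\dots,B_n)\rar\{\tau H_1,\dots,\tau H_k\}^\lor
\]
for all instances~\eqref{rule} of rules of $\Pi$ that have well-formed head
atoms and an admissible body.

\section{Main Theorem}\label{sec:thm}

Call an aggregate atom \emph{monotone} if it combines $\ii{count}$ or
$\ii{max}$ with $>$ or $\geq$, or $\ii{min}$ with $<$ or~$\leq$.  Call it
\emph{antimonotone} if it combines $\ii{count}$ or $\ii{max}$ with $<$ or
$\leq$, or $\ii{min}$ with $>$ or $\geq$.  Atoms that use $\ii{sum}$, $=$ or
$\neq$ are of neither kind.  As $T$ grows, $\widehat{\ii{count}}(T)$ and
$\widehat{\ii{max}}(T)$ do not decrease, and $\widehat{\ii{min}}(T)$ does not
increase.  So closed well-formed aggregate atoms have the following
property:
\begin{itemize}
\item[(M)] The sets justifying a monotone atom are closed under supersets,
and the sets justifying an antimonotone atom are closed under subsets.
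\end{itemize}

Let $E^+$ and $E^-$ be the sets of atoms in the positive and in the negative
symbolic conditions of $E$.  Table~\ref{tab} assigns three sets of atoms to
every symbolic or aggregate literal $L$.  Informally, $P(L)$ contains the
atoms whose removal can defeat $L$ in both senses.  Removing atoms of $Q(L)$
can cause a defeat that only the FLP semantics sees.  Removing atoms of
$N(L)$ can undo a defeat, and again only the FLP semantics sees this.

\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\hline
$L$ & kind of $E$ & $P(L)$ & $Q(L)$ & $N(L)$\\
\hline
$p(\bt)$     &              & $\{p(\bt)\}$ & $\emptyset$   & $\emptyset$\\
$\no p(\bt)$ &              & $\emptyset$  & $\emptyset$   & $\emptyset$\\
$E$          & monotone     & $E^+$        & $\emptyset$   & $E^-$\\
$E$          & antimonotone & $\emptyset$  & $E^-$         & $\emptyset$\\
$E$          & neither      & $E^+$        & $E^-$         & $E^-$\\
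$\no E$      & monotone     & $\emptyset$  & $E^-$         & $\emptyset$\\
$\no E$      & antimonotone & $\emptyset$  & $E^+$         & $\emptyset$\\
$\no E$      & neither      & $\emptyset$  & $E^+\cup E^-$ & $\emptyset$\\
\hline
\end{tabular}
\caption{The sets $P(L)$, $Q(L)$ and $N(L)$.}\label{tab}
\end{table}

The vertices of the \emph{predicate dependency graph} of $\Pi$ are the
predicate symbols of $\Pi$.  For every rule of $\Pi$, every predicate symbol
$h$ in its head, and every symbolic or aggregate literal $L$ in its body,
the graph has
\begin{itemize}
\item a \emph{plain edge} from $h$ to each predicate symbol occurring in
$P(L)$;
\item a \emph{critical edge} from $h$ to each predicate symbol occurring in
$Q(L)$;
\item a \emph{critical triple} $(h,p,n)$ for each predicate symbol $p$
occurring in $P(L)$ and each predicate symbol $n$ occurring in $N(L)$.
\end{itemize}
Two vertices may be joined by edges of both kinds, and the members of a
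triple need not be distinct.  A \emph{plain component} is a strongly
connected component of the graph obtained by deleting the critical edges.
We say that $\Pi$ satisfies
\begin{itemize}
\item the \emph{triple condition} if no plain component contains all members
of a critical triple;
\item the \emph{cycle condition} if no critical edge lies on a cycle.
\end{itemize}
For example, the rules
\begin{gather}
p\ar\ii{count}\{1:p;\ 1:\no p\}>0,\label{ex:a}\\
p\ar\no\ii{count}\{1:p\}<1\label{ex:b}
\end{gather}
behave like $p\lor\neg p\rar p$ and $\neg\neg p\rar p$.  Rule~\eqref{ex:a}
violates only the triple condition, and its model $\{p\}$ is FLP-stable but
not FT-stable.  Rule~\eqref{ex:b} violates only the cycle condition, and its
model $\{p\}$ is FT-stable but not FLP-stable.

To say in what sense these conditions are the best possible, we adapt an idea
of \citet{pap97}.  The \emph{skeleton} of a rule is obtained by replacing
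every atom with its predicate symbol and every remaining maximal term with a
blank.  It retains all connectives, aggregate names and comparison symbols,
and the division of aggregates into elements.  Two programs are
\emph{similar} if their rules other than facts have the same set of
skeletons, up to a one-to-one renaming of predicate symbols.\footnote{The
renaming may change arities.  It is needed only to give an argument to
predicate symbols of arity~$0$; see Footnote~\ref{fn:arity}.}  Whether a
program satisfies either condition depends only on its similarity class.

\begin{mainthm}
Let $\Pi$ be a program.
\begin{itemize}
\item[(a)] If $\Pi$ satisfies the triple condition then every FLP-stable
model of $\Pi$ is FT-stable.
\item[(b)] If $\Pi$ satisfies the cycle condition then every FT-stable model
of $\Pi$ is FLP-stable.
\item[(c)] Assume that $\Pi$ does not contain the empty rule.  If $\Pi$
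violates the triple condition then some program similar to $\Pi$ has an
FLP-stable model that is not FT-stable.  If $\Pi$ violates the cycle
condition then some program similar to $\Pi$ has an FT-stable model that is
not FLP-stable.
\end{itemize}
\end{mainthm}

A program containing the empty rule has no models.  For every other program
$\Pi$, the theorem shows that \emph{the dialects agree on all programs
similar to $\Pi$ if and only if $\Pi$ satisfies both conditions}.  The
counterexamples in~(c) do not rely on unsafe rules or on infinite models.
Their only variable, if any, is local and is bound by a positive condition,
and the models in question are finite.

The theorem of \citet{har19} is a special case of (a) and~(b).  Their graph
has an edge from every predicate symbol in the head of a rule to every
predicate symbol in its body, so it includes all our edges.  They call an
aggregate literal recursive if that graph has a path from one of its
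predicate symbols to a predicate symbol in the head of its rule.  A critical
edge on a cycle, or a critical triple inside a plain component, thus comes
from a recursive aggregate literal $L$ with $Q(L)\cup N(L)\neq\emptyset$.
Such a literal is negated or has a negative condition, which their hypothesis
forbids.

The new hypothesis is strictly weaker.  Program~\eqref{gate} has no critical
edges.  Each of its critical triples contains $\ii{val}/2$ and $\ii{cut}/1$,
and no edge enters $\ii{cut}/1$.  So it satisfies both conditions.  So does
the rule
\[
\ii{in}(X)\ar\ii{arg}(X)\land
\no\ii{count}\{Y:\ii{attacks}(Y,X),\,\ii{in}(Y),\,\no\ii{withdrawn}(Y)\}>0,
\]
whose recursive aggregate is negated and has a negative condition: there are
no critical triples, and the only critical edge ends in $\ii{withdrawn}/1$.

Both conditions can be tested in linear time.  Add a vertex for each rule and
route the edges of that rule through it, so that the graph has linear size.
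Compute its strongly connected components with and without the critical
edges.  The cycle condition fails iff, in the first decomposition, the
component of some rule meets $Q(L)$ for one of its body literals $L$.  The
triple condition fails iff, in the second, the component of some rule meets
both $P(L)$ and $N(L)$ for one of its body literals.

Monotonicity enters the proof of (a) and (b) only through~(M).  These parts
therefore remain true if other aggregate atoms are classified as monotone or
antimonotone, as long as all their instances satisfy~(M).  For instance,
$\ii{sum}\{W,X:p(X,W),\,W\geq0\}>50$ can be treated as monotone.  But no
decidable condition is necessary and sufficient for individual programs.
Indeed, add to the body of~\eqref{ex:b} the literal $t=0$, where $t$ is a
polynomial with integer coefficients.  The translation becomes empty if $t$
has no integer root, and is unchanged otherwise.  So the dialects agree on
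this rule iff $t$ has no integer root, which is undecidable \citep{mat70}.

\section{Main Lemma}\label{sec:lemma}

We return to formulas over an arbitrary set $\sigma$ of atoms.  A triple
$(P,Q,N)$ of subsets of $\sigma$ is a \emph{profile} of a formula $F$ if the
following hold for every model $I$ of $F$ and every $K\subseteq I$:
\begin{itemize}
\item[(P)] If $K$ FT-defeats $F$ and $K\cap P\subseteq K'\subseteq K$, then
$K'$ FT-defeats $F$.
\item[(Q)] If $K$ FLP-defeats $F$ and $K\cap Q=\emptyset$, then $K$
FT-defeats $F$.
\item[(N)] If $K$ FT-defeats $F$ and $K\cap N=\emptyset$, then $K$
FLP-defeats $F$.
\end{itemize}
Every formula has the profile $(\sigma,\sigma,\sigma)$, but smaller profiles
are more useful.  For example, $p\lor\neg n$ has the profile
$(\{p\},\emptyset,\{n\})$, and $\neg\neg q$ has the profile
$(\emptyset,\{q\},\emptyset)$.

Suppose that a profile has been chosen for every premise of every rule of
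$\mh$, and let $I$ be a model of $\mh$.  The \emph{dependency graph of $\mh$
on $I$} has the vertex set $I$.  For every rule $\mg^\land\rar H^\lor$ of
$\mh$ that is active in $I$, every $h\in H\cap I$, and every premise of that
rule, with profile $(P,Q,N)$, it has
\begin{itemize}
\item a \emph{plain edge} from $h$ to each atom in $P\cap I$;
\item a \emph{critical edge} from $h$ to each atom in $Q\cap I$;
\item a \emph{critical triple} $(h,p,n)$ for each $p\in P\cap I$ and each
$n\in N\cap I$.
\end{itemize}

For $b\in K\subseteq I$, let $K_b$ consist of $b$ and all atoms that can be
reached from $b$ along plain edges without leaving $K$.  A non-empty set
$K\subseteq I$ is a \emph{trap} if for every $b\in K$ the set $K_b$ contains
all members of some critical triple.  We say that $\mh$ is \emph{FT-tight on
$I$} if there are no traps.  We say that $\mh$ is \emph{FLP-tight on $I$} if
no infinite path in the graph passes through critical edges infinitely often.
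Paths may repeat vertices and edges.

\begin{mainlem}
Let $I$ be a model of a set $\mh$ of infinitary rules, with any choice of
profiles.
\begin{itemize}
\item[(a)] If $\mh$ is FT-tight on $I$ and $I$ is FLP-stable, then $I$ is
FT-stable.
\item[(b)] If $\mh$ is FLP-tight on $I$ and $I$ is FT-stable, then $I$ is
FLP-stable.
\end{itemize}
\end{mainlem}

The appendix contains the proof.  Section~\ref{sec:rel} compares this lemma
with the main lemma of \citet{har19}, from which the terminology is borrowed.

\section{Proof of Main Theorem}\label{sec:proof}

We state two claims, derive the theorem from them, and then prove the claims.

Every member of $\tau\Pi$ comes from an instance of a rule of $\Pi$.  Its
premises are the formulas $\tau L$ for the symbolic and aggregate literals
$L$ in the body of that instance.  (If a member of $\tau\Pi$ or one of its
premises arises in several ways, fix one.)  For such a literal we read
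Table~\ref{tab} as defining three subsets of $\sigma_0$: the entry
$\{p(\bt)\}$ stands for $\{\tau p(\bt)\}$, and $E^+$, $E^-$ stand for the
sets of atoms that occur unnegated and negated, respectively, in the
formulas $G_a$.

\begin{claim}\label{c1}
These three sets form a profile of $\tau L$.
\end{claim}

The second claim supplies the building blocks for part~(c).  There we may
rename predicate symbols, so we assume that all of them are
unary.\footnote{If all arities in $\Pi$ are positive then no renaming is
needed: read $q(t)$ below as $q(t,\dots,t)$.\label{fn:arity}}  For a set $C$
of predicate symbols of $\Pi$, let
\[
D=\{q(2):q\text{ occurs in }\Pi\},\qquad M=\{q(1):q\in C\},\qquad
I_C=D\cup M.
\]
We say that a closed symbolic or aggregate literal is true, false, or
defeated if its translation is, relative to $I_C$.  A closed literal is
\emph{neutral} if it is true and no subset of $M$ defeats it in either
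sense.  True arithmetic literals count as neutral.

\begin{claim}\label{c2}
Let $L$ be a literal in the body of a rule of $\Pi$.  For each of the
following properties there is a closed well-formed literal $L'$ that has the
same skeleton as $L$ and has that property.
\begin{itemize}
\item[(i)] $L'$ is neutral.
\item[(ii)] $L'$ is false.
\item[(iii)] For a given $q\in C$ occurring in $P(L)$: $L'$ is true, and in
both senses a set $K\subseteq M$ defeats $L'$ iff $q(1)\in K$.
\item[(iv)] For a given $q\in C$ occurring in $Q(L)$: $L'$ is true, a set
$K\subseteq M$ FLP-defeats $L'$ iff $q(1)\in K$, and no subset of $M$
FT-defeats $L'$.
\item[(v)] For given $p,n\in C$ occurring in $P(L)$ and $N(L)$ respectively:
$L'$ is true, and $M$ FT-defeats $L'$ but does not FLP-defeat it.
\end{itemize}
\end{claim}

\begin{proof}[Proof of parts (a) and (b)]
Let $I$ be a model of $\tau\Pi$, and use the profiles of Claim~\ref{c1}.
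Replacing atoms by their predicate symbols maps the plain edges, critical
edges and critical triples of the dependency graph of $\tau\Pi$ on $I$ to
plain edges, critical edges and critical triples of the predicate dependency
graph of~$\Pi$.  By Main Lemma, it suffices to show that the triple condition
makes $\tau\Pi$ FT-tight on~$I$, and that the cycle condition makes it
FLP-tight on $I$.

Suppose that $K$ is a trap.  For $b\in K$, let $\pi(b)$ be the set of
predicate symbols of the atoms in $K_b$.  These sets are finite, so we can
choose $b\in K$ with $\pi(b)$ minimal under inclusion.  For every $c\in K_b$
we have $K_c\subseteq K_b$, and hence $\pi(c)=\pi(b)$.  The set $K_b$
contains a critical triple; let $c$ and $d$ be any two of its members.  The
predicate symbol of $d$ belongs to $\pi(b)=\pi(c)$, so it can be reached from
the predicate symbol of $c$ along plain edges.  The image of the triple thus
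lies in one plain component, and the triple condition fails.

Suppose now that some path passes through critical edges infinitely often.
Its image is a path in a finite graph, so it passes through one critical edge
twice.  That edge lies on a cycle, and the cycle condition fails.
\end{proof}

\begin{proof}[Proof of part (c)]
If the triple condition fails, choose a critical triple $(h_0,p,n)$ contained
in a plain component $C$, and let $\Gamma$ be the set of plain edges with
both ends in $C$.  If the cycle condition fails, choose a cycle containing a
critical edge, and let $C$ and $\Gamma$ be its sets of vertices and edges.
In each case the graph $(C,\Gamma)$ is strongly connected.  Using
Claim~\ref{c2}, form a program $\Pi'$ from the following rules, where a
\emph{copy} of a rule is a closed rule with the same skeleton.
\begin{enumerate}
\item A fact for each atom in $D$.
\item For each rule of $\Pi$ other than a fact, a copy in which all head
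atoms have the argument~$2$ and all body literals are false.
\item For each edge from $h$ to $q$ in $\Gamma$, a copy of a rule that gives
rise to it.  One head atom becomes $h(1)$, and the other head atoms get the
argument $0$.  The body literal responsible for the edge is chosen as
in~(iii) if the edge is plain, and as in~(iv) if it is critical.  The other
body literals are neutral.
\item In the case of the triple condition only, a copy of a rule that gives
rise to $(h_0,p,n)$.  One head atom becomes $h_0(1)$, and the other head
atoms get the argument $0$.  The body literal responsible for the triple is
chosen as in~(v), and the other body literals are neutral.
\end{enumerate}
This program is similar to $\Pi$.  Since $\Pi$ does not contain the empty
rule, each rule in group~2 has a false body literal or a head atom in $D$.
Every other rule has a head atom in $I_C$.  So $I_C$ is a model of
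$\tau\Pi'$.

Let $K$ be a non-empty subset of $I_C$ that is unfounded in either sense.
Facts have no premises, so $K\subseteq M$.  Consider an edge from $h$ to $q$
in $\Gamma$ with $h(1)\in K$.  Its rule in group~3 is active, and $h(1)$ is
its only head atom in $I_C$.  Hence $K$ defeats one of its premises, and by
(iii) or~(iv) we have $q(1)\in K$.  Since $(C,\Gamma)$ is strongly connected,
$K=M$.  By Proposition~\ref{unf}, it follows that $I_C$ is $S$-stable iff $M$
is not $S$-unfounded.  Groups 1 and~2 have no bearing on whether $M$ is
unfounded, because each active rule in them has a head atom in $D$.

In the case of the triple condition, $M$ FT-defeats a premise of every rule
in groups 3 and~4, but it FLP-defeats no premise of the rule in group~4.  So
$I_C$ is FLP-stable and not FT-stable.  In the case of the cycle condition,
$M$ FLP-defeats a premise of every rule in group~3, but it FT-defeats no
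premise of the rule for a critical edge.  So $I_C$ is FT-stable and not
FLP-stable.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c1}]
Let $I\models\tau L$, $K\subseteq I$ and $J=I\setminus K$.  In both senses,
an atom is defeated by $K$ iff it belongs to $K$, and a negated atom is never
defeated.  This settles the first two rows of the table.

For the other rows we use Proposition~\ref{eval}.  The set $\Delta(X,Y)$
grows with $X$, shrinks as $Y$ grows, and depends only on $X\cap E^+$ and
$Y\cap E^-$.  Consequently
\begin{align}
&\Delta(J,I)\subseteq\Delta(I,I),\quad
\text{with equality if }K\cap E^+=\emptyset;\label{d1}\\
&\Delta(J,I)\subseteq\Delta(J,J),\quad
\text{with equality if }K\cap E^-=\emptyset.\label{d2}
\end{align}

\medskip\noindent\emph{Case 1: $L$ is $E$.}  Then $E$ holds at $(I,I)$.  If
$E$ is antimonotone then it holds at $(J,I)$ by~\eqref{d1} and~(M).  So
$\tau E$ is never FT-defeated, and (P) and (N) are vacuous.  Otherwise
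$P=E^+$ and $N=E^-$.  Then (P) holds because
$K\cap E^+\subseteq K'\subseteq K$ implies
$\Delta(I\setminus K',I)=\Delta(J,I)$, and (N) holds by the equality case
of~\eqref{d2}.

To check (Q), assume that $E$ fails at $(J,J)$ and $K\cap Q=\emptyset$.  If
$E$ is monotone then it fails at $(J,I)$ by~\eqref{d2} and~(M).  Otherwise
$Q=E^-$, and $E$ fails at $(J,I)$ by the equality case of~\eqref{d2}.

\medskip\noindent\emph{Case 2: $L$ is $\no E$.}  Then $E$ fails at $(I,I)$.
The formula $\neg\tau E$ is never FT-defeated, so (P) and (N) are vacuous.
For (Q) we must show that $E$ fails at $(J,J)$ whenever $K\cap Q=\emptyset$.
If $E$ is monotone then $K\cap E^-=\emptyset$, so that
$\Delta(J,J)=\Delta(J,I)\subseteq\Delta(I,I)$.  If $E$ is antimonotone then
$K\cap E^+=\emptyset$, so that
$\Delta(I,I)=\Delta(J,I)\subseteq\Delta(J,J)$.  In both cases (M) gives the
conclusion.  If $E$ is of neither kind then $K$ is disjoint from both $E^+$
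and $E^-$, and $\Delta(J,J)=\Delta(I,I)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c2}]
The literals $q(2)$ and $\no q(0)$ are neutral, and $q(0)$ and $\no q(2)$ are
false.  For $q\in C$, the literal $q(1)$ has property~(iii).  Among
$0\prec0$, $0\prec1$ and $1\prec0$ there is a true literal and a false one.
This proves the claim for symbolic and arithmetic literals.

Let $L$ be $E$ or $\no E$, where $E$ is~\eqref{agg}.  We modify the terms of
$E$, and continue to call it~$E$.  By Proposition~\ref{eval}, it matters only
whether $E$ holds at pairs $(X,Y)$ of sets between $D$ and $I_C$.  Say that
the $i$-th element \emph{fires} at $(X,Y)$ if $\Delta(X,Y)$ contains a pair
$(i,\theta)$.  All tuples $\bt_i$ will consist of integers, so $E$ holds at
$(X,Y)$ iff $\widehat\alpha(T)\prec s$, where $T$ is the set of tuples of the
elements that fire.

Begin by making all conditions neutral as above, and all members of the
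tuples $\bt_i$ equal to~$0$.  Then every element fires at every pair, and
$\widehat\alpha(T)$ is a fixed integer $k$.  As $s$ ranges over $k-1$, $k$,
$k+1$, the comparison $k\prec s$ takes both truth values.  This gives (i)
and~(ii).

For (iii)--(v), start from the same atom and \emph{mark} the condition that
places $q$ in $P(L)$ or $Q(L)$, or the two conditions that place $p$ in
$P(L)$ and $n$ in $N(L)$.  An element is marked if it contains a marked
condition.  In each marked element, change the first member of the tuple
to~$w$.  Here $w=1$ for $\ii{count}$ and $\ii{max}$, $w=-1$ for $\ii{min}$,
and $w=\pm1$ is still to be chosen for $\ii{sum}$.  Let $T_0$ be the set of
tuples of the unmarked elements, and let
\[
v_0=\widehat\alpha(T_0),\qquad v_1=\widehat\alpha(T_0\cup\{\bt\}),
\]
where $\bt$ is the tuple of a marked element.  The value $v_1$ does not
depend on which marked element is used.  The aggregate thus has the value
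$v_0$ if no marked element fires, and $v_1$ if exactly one does.  We have
$v_0<v_1$ for $\ii{count}$ and $\ii{max}$, and $v_1<v_0$ for $\ii{min}$.  For
$\ii{sum}$ we have $v_0=0$ and $v_1=w$, so either order can be arranged.

Let $u$ and $v$ be distinct precomputed terms.  If $\prec$ is $=$, or if
$u\prec v$, then there is a guard $s$ such that $u\prec s$ holds and
$v\prec s$ does not: take $s=u$ when $\prec$ is one of $=,\leq,\geq$, and
$s=v$ otherwise.  Applying this to $(v_1,v_0)$ and to $(v_0,v_1)$, we obtain
two settings of $w$ and $s$:
\begin{itemize}
\item[] \emph{On}, available if $E$ is not antimonotone: $v_1\prec s$ holds
and $v_0\prec s$ does not.
\item[] \emph{Off}, available if $E$ is not monotone: $v_0\prec s$ holds and
$v_1\prec s$ does not.
\end{itemize}

For (iii), Table~\ref{tab} shows that $L$ is $E$, the marked condition is
positive, and $E$ is not antimonotone.  Make that condition $q(1)$ and use
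\emph{On}.  Then $E$ holds at $(X,Y)$ iff $q(1)\in X$, as required.

For (iv), the table leaves three cases.
\begin{itemize}
\item $L$ is $E$, the marked condition is negative, and $E$ is not monotone.
Make the condition $\no q(1)$ and use \emph{Off}.  Then $E$ holds at $(X,Y)$
iff $q(1)\in Y$.
\item $L$ is $\no E$, the marked condition is positive, and $E$ is not
monotone.  Make the condition $q(1)$ and use \emph{Off}.  Then $E$ fails at
$(X,Y)$ iff $q(1)\in X$.
\item $L$ is $\no E$, the marked condition is negative, and $E$ is not
antimonotone.  Make the condition $\no q(1)$ and use \emph{On}.  Then $E$
fails at $(X,Y)$ iff $q(1)\in Y$.
\end{itemize}
In each case, a set between $D$ and $I_C$ satisfies the translation of the
resulting literal iff it contains $q(1)$.  No subset of $M$ FT-defeats the
literal, in the first case because $q(1)\in I_C$, and in the other two
because its translation is a negation.

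For (v), $L$ is $E$ and $E$ is not antimonotone.  Use \emph{On}.  If the
marked conditions belong to different elements, make them $p(1)$ and
$\no n(1)$.  If they belong to the same element, make them $p(Z)$ and
$\no n(Z-1)$, where $Z$ is a variable.  Only $Z=1$ and $Z=2$ can make that
element fire.  Since $n(0)\notin Y$ and $p(2)\in X$, it fires at $(X,Y)$ iff
$p(1)\in X$ or $n(1)\notin Y$.  In both situations, exactly one marked
element fires at $(I_C,I_C)$, exactly one fires at $(D,D)$, and none fires at
$(D,I_C)$.  So $E$ holds at the first two pairs and fails at the third.  As
$I_C\setminus M=D$, this is property~(v).
\end{proof}

\section{Related Work}\label{sec:rel}

Agreement of the two semantics on programs without aggregates goes back to
\citet[Theorem~3]{fab04}.  \citet[Theorem~3]{fer05} extended it to aggregates
without negation, and \citet[Theorem~7]{bar11} gave a first-order
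generalization.  \citet[Proposition~3]{lee12} allow a generalized quantifier
to be negated if it is monotone, provided that all conditions are atomic.
These results put no restriction on recursion, and the last two also cover
non-Herbrand models, which we do not consider.  In our language, all of them
concern literals with $Q(L)=N(L)=\emptyset$, which produce neither critical
edges nor critical triples.

The closest earlier result is the theorem of \citet{har19}, compared with
ours in Section~\ref{sec:thm}.  Their main lemma deals with premises
$\ma^\land\rar\ml^\lor$, where $\ma$ is a set of atoms and $\ml$ consists of
formulas $q$, $\neg q$, $\neg\neg q$.  Its graph joins each head atom to $q$
if $q$ or $\neg\neg q$ is in $\ml$.  The edge is FLP-critical if
$\neg\neg q\in\ml$, and FT-critical if $q\in\ml$ and $\ml$ is not a set of
atoms.  Parts (a) and~(b) of their lemma assume that no path has infinitely
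many FT-critical edges and FLP-critical edges, respectively.  A set $K$
FLP-defeats such a premise iff $\ma\subseteq I\setminus K$ and all members of
$\ml$ are false in $I\setminus K$.  The criterion for FT-defeat is the same,
except that the non-atomic members are evaluated in $I$.  Hence
\[
(\{q:q\in\ml\},\ \{q:\neg\neg q\in\ml\},\ \{q:\neg q\in\ml\})
\]
is a profile.  With this choice our graph is a subgraph of theirs, and our
critical edges are FLP-critical.  The first two members of a critical triple
are joined by an FT-critical edge, so a trap contains a path with infinitely
many such edges.  Their lemma therefore follows from ours.  For these
premises, our part~(b) differs from theirs only in being relative to one
model, as in the notion of tightness on a set \citep{erd03}.  Part~(a) is
stronger even apart from that: the rules $(\top\rar p\lor\neg q)\rar p$ and
$(\top\rar p)\rar q$ have an FT-critical loop, but no trap on any model.

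The method of shrinking an unfounded set to a subset closed under
dependencies is well established; see \citet{leo97}, \citet{fer06} and the
appendix of \citet{har19}.  \citet{alv15} apply it to aggregates under the FT
semantics.  Their graph, like our plain edges, omits dependencies that cannot
provide support.  \citet{eit14} use cycles through external atoms to decide
when the FLP minimality check for a HEX program can be skipped.
\citet{fan25} describe both dialects in one first-order logic with two
negations, and use this description to study strong equivalence.

Part~(c) of Main Theorem is modeled on the work of \citet{pap97}, who
characterize the Datalog programs with negation all of whose alphabetic
variants have fixpoints.  We know of no earlier converse of this kind for the
relationship between FLP-stable and FT-stable models.

\section{Conclusion}

There are two ways in which the shape of a program can make ASP-Core and
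{\sc clingo} disagree.  A critical triple inside a plain component can give
an FLP-stable model that is not FT-stable, and a critical edge on a cycle can
give an FT-stable model that is not FLP-stable.  The main theorem shows that
each inclusion holds when the corresponding configuration is absent.  When it
is present, and the program does not contain the empty rule, the inclusion
fails for a similar program.

The main lemma gives the corresponding sufficient conditions at the level of
ground atoms, for one model at a time and for infinitary rules with arbitrary
premises.

\appendix

\section{Proof of Main Lemma}

Fix $\mh$, the profiles, and a model $I$ of $\mh$.  Edges and triples are
those of the dependency graph of $\mh$ on $I$.  Since $I$ is a model,
$H\cap I$ is non-empty for every active rule $\mg^\land\rar H^\lor$.

\begin{lemma}\label{shrink}
Let $b\in K\subseteq I$, and let $F$ be a premise, with profile $(P,Q,N)$, of
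an active rule $\mg^\land\rar H^\lor$ such that $H\cap I\subseteq K_b$.  If
$K$ FT-defeats $F$, then $K_b$ FT-defeats $F$ and $K_b\cap P\neq\emptyset$.
\end{lemma}

\begin{proof}
Take $h\in H\cap I$.  Then $h\in K_b$, and a plain edge leads from $h$ to
every atom of $K\cap P$.  Hence $K\cap P\subseteq K_b\subseteq K$.  By~(P),
both $K_b$ and $K\cap P$ FT-defeat $F$.  The empty set defeats nothing, so
$K\cap P$ is non-empty.  This set equals $K_b\cap P$.
\end{proof}

\begin{proof}[Proof of Part (a) of Main Lemma]
Assume that $\mh$ is FT-tight on $I$ and that $I$ is not FT-stable.  By
Proposition~\ref{unf}, there is a non-empty FT-unfounded set $K\subseteq I$.
Since $K$ is not a trap, there is $b\in K$ such that no critical triple has
all its members in $K_b$.  We show that $K_b$ is FLP-unfounded.  As
$b\in K_b$, Proposition~\ref{unf} will then imply that $I$ is not FLP-stable.

Consider an active rule $\mg^\land\rar H^\lor$ with $H\cap I\subseteq K_b$,
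and take $h\in H\cap I$.  Since $K_b\subseteq K$, the set $K$ FT-defeats some
premise $F$ of this rule.  Let $(P,Q,N)$ be its profile.  By
Lemma~\ref{shrink}, $K_b$ FT-defeats $F$ and contains an atom $p\in P$.  If
$K_b$ also contained an atom $n\in N$, then $(h,p,n)$ would be a critical
triple inside $K_b$.  So $K_b\cap N=\emptyset$, and by~(N) the set $K_b$
FLP-defeats~$F$.
\end{proof}

\begin{lemma}\label{find}
If $\mh$ is FLP-tight on $I$, then every non-empty set $K\subseteq I$
contains an atom $b$ such that no critical edge leads from $K_b$ to $K$.
\end{lemma}

\begin{proof}
Otherwise every atom of $K$ is the beginning of a finite path that stays in
$K$ and ends with a critical edge.  Joining such paths one after another
gives a path that passes through critical edges infinitely often.
\end{proof}

\begin{proof}[Proof of Part (b) of Main Lemma]
Assume that $\mh$ is FLP-tight on $I$ and that $I$ is not FLP-stable.  By
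Proposition~\ref{unf}, there is a non-empty FLP-unfounded set
$K\subseteq I$.  Choose $b\in K$ as in Lemma~\ref{find}.  We show that $K_b$
is FT-unfounded, so that $I$ is not FT-stable.

Consider an active rule $\mg^\land\rar H^\lor$ with $H\cap I\subseteq K_b$,
and take $h\in H\cap I$.  Since $K_b\subseteq K$, the set $K$ FLP-defeats
some premise $F$ of this rule.  Let $(P,Q,N)$ be its profile.  A critical
edge leads from $h\in K_b$ to every atom of $K\cap Q$, so the choice of $b$
gives $K\cap Q=\emptyset$.  By~(Q), $K$ FT-defeats $F$.  By
Lemma~\ref{shrink}, so does $K_b$.
\end{proof}

\end{document}
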